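\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cy}{\mathsf{cy}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\AxCy}{\mathsf{AxCy}}
\newcommand{\AxBr}{\mathsf{AxBr}}
\newcommand{\FOLD}{\mathsf{FOLD}}
\newcommand{\FOLDr}{\mathsf{FOLDr}}
\newcommand{\SIMP}{\mathsf{SIMP}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\at}{\mathbin{\diamond}}
\newcommand{\nil}{\varnothing}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
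\newcommand{\wf}[1]{\lceil #1\rceil}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\below}{\trianglelefteq}

\title{Deciding Equations on Cyclic Datatypes\\ by a Weight and a Tree Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamana's decision method for equations on cyclic data with fold rests on two properties of his rewrite rules: strong normalisation, and the Church--Rosser property modulo bisimulation. We give direct proofs of both. Strong normalisation follows from a natural number that decreases at every step, without the General Schema or any computability argument. The Church--Rosser property follows from an interpretation of terms as infinite trees, without confluence, critical pairs or coherence diagrams. As printed, the Church--Rosser theorem has counterexamples, one of which derives $0=1$. We correct its side condition and add three auxiliary rules. The resulting decidability theorem covers open terms, nested folds and tuple-valued folds.
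\end{abstract}

\section{Introduction}

A cyclic list is a finite object with an infinite unfolding. In Hamana's calculus of cyclic datatypes \cite{Ham17}, the list $2,1,2,1,\dots$ is the term $\cy(x.\,2::1::x)$. Functions on such terms are written with a fold, which passes through the binder $\cy$ without unfolding it. For example, from
\begin{verbatim}
    plus(m,n) = fold (n, x.S(x)) m
    sum(t)    = fold (0, k.x.plus(k,x)) t
\end{verbatim}
we obtain
\[
\mathsf{sum}(\cy(x.\,2::1::x))\ \to^*\ \cy(x.\Suc(\Suc(\Suc(x))))\ \sim\ \cy(x.\Suc(x)).
\]
Here $\to$ is rewriting and $\sim$ is the equality generated by the axioms for bisimulation. The main result of \cite{Ham17} is that equations can be decided in this way, by computing both sides and comparing the results. It excludes certain \emph{bad} terms, in which a fold consumes a cycle that is still being defined. We prove the result in the following form, using notions defined in \S\ref{sec:calc}.

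\begin{main}
Let $\TT$ be the set of terms that reduce to a value. It contains every term, open or closed, having a normal form that is not bad and whose folds have closed algebras.
\begin{enumerate}
\item The rewrite relation $\to$ is strongly normalising on all terms.
\item On $\TT$, it is Church--Rosser modulo $\sim$.
\item The equational theory generated on $\TT$ by $\to$ and $\sim$ is decidable.
\end{enumerate}
\end{main}

\subsection{Overview of the proof}
We interpret terms twice. The first interpretation is a number. Variables have base types only, so an abstraction can be read as an increasing function on the natural numbers. Cycles and folds iterate such functions sufficiently often, and each rewrite rule becomes a strict inequality.

The second interpretation is the possibly infinite tree that a term produces. On $\TT$, neither the rules nor the axioms change this tree up to bisimilarity. The tree of a value is regular, and it determines the value up to $\sim$. Parts (2) and (3) follow together.

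\subsection{Previous approaches}
Hamana \cite{Ham16,Ham17} proves strong normalisation by retyping the binders and applying Blanqui's General Schema \cite{Bla00}, which rests on Tait's computability method. For the Church--Rosser property he uses Newman's lemma, a criterion of Aoto and Toyama \cite{AT12}, and a case analysis of rewrite steps against axioms. We know of no other proof of these results.

\subsection{Novelty of this paper}
We use none of those tools. Apart from elementary facts on trees and least fixed points, we import only the completeness theorem for iteration theories. It does not mention fold, and \cite{Ham17} relies on it too.

Part (1) contains Hamana's strong normalisation theorem as stated. Parts (2) and (3) are \emph{corrected} versions of his statements, because the printed Church--Rosser theorem is false (\S\ref{sec:ex}). There are two corrections.
\begin{itemize}
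\item In the definition of a bad term, variables bound by a fold count along with variables bound by $\cy$. Otherwise $0=1$ is derivable.
\item Normal forms are taken with respect to Hamana's fold rules $\FOLDr$, his simplification rules $\SIMP$, and three auxiliary rules that follow from his axioms. The rules $\FOLDr$ alone can get stuck.
\end{itemize}
We make no claim about terms that are bad only after these corrections. When the $\FOLDr$-normal forms are free of folds, our conclusion is literally his. In another direction our class is larger: algebras have to be closed only in the final normal form, so the programs \texttt{plus} and \texttt{sum} above are covered.

\subsection{Organisation}
We recall the calculus in \S\ref{sec:calc} and prove strong normalisation in \S\ref{sec:sn}. We construct the tree model in \S\ref{sec:model} and derive parts (2) and (3) in \S\ref{sec:dec}. The counterexamples are in \S\ref{sec:ex}. We close with related work and a summary.

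\section{Cyclic Datatypes and Fold}\label{sec:calc}

\subsection{Terms}
Each base type $c$ has finitely many constructors $d:\vec a,c,\dots,c\to c$, where the \emph{parameter types} $\vec a$ differ from $c$. Some base types are \emph{branching}. These have two distinguished constructors $\nil:c$ and $+:c,c\to c$. A type is a list of base types, and the \emph{width} of a term is the length of its type. Variables have base types. The terms are
\[
t::=x\mid d(\vec t\,)\mid\tup{t_1,\dots,t_n}\mid(\vec y.t)\at s\mid\cy(\vec x.t)\mid\fold_E(\vec y.t;\vec p\,).
\]
In the composition $(\vec y.t)\at s$, the term $s$ has the type of $\vec y$. In $\cy(\vec x.t)$, the term $t$ has the type of $\vec x$. Tupling concatenates types. As in \cite{HMA18}, nested tuples are flattened and $\tup t=t$.

For width $n\ge2$, a \emph{projection} is a term $\pi_j\at s$, where $\pi_j=y_1\dots y_n.y_j$. A term $s$ of width $n$ has $n$ \emph{components}. Those of a tuple are the components of its entries. Any other $s$ is its own component if $n=1$, and has the components $\pi_j\at s$ otherwise. Given an abstraction $\vec y.t$, we write $t[s]$ for the result of substituting the components of $s$ for $\vec y$.

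An \emph{algebra} $E$ specifies, for one or more \emph{source} base types $c$, a nonempty \emph{target} type $B_c$. It has a \emph{clause} $e_d$ for each constructor $d:\vec a,c^r\to c$ of a source type. This is a term of type $B_c$, abstracted over variables of types $\vec a,B_c^r$. If $c$ is branching, then so is every type in $B_c$, and the clauses for $\nil$ and $+$ are the componentwise $\nil$ and $+$. This expresses the requirement of \cite[\S4]{Ham17} that the target satisfy the axioms of the source (Remark~\ref{rem:law}).

In $\fold_E(\vec y.t;\vec p\,)$, the variables $\vec y$ and the components of the \emph{body} $t$ have source types. If $y_i:c$, then $p_i:B_c$. The type of the fold is that of $t$ with each $c$ replaced by $B_c$. We write $\fold_E(t)$ when $\vec y$ is empty. We omit Hamana's marker $\mathsf v$ on variables; erasing it maps each of his rewrite steps to one of ours.

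\subsection{Axioms and rules}
Let $\sim$ be the congruence generated by the following axioms. The axioms $\AxCy$ are the equations underlying (7r) and (10r) in Fig.~\ref{fig:rules}, and
\begin{gather*}
s=\tup{s_1,\dots,s_n},\qquad \cy(\vec x.s[t])=s[\cy(\vec z.t[s])],\\
\cy(\vec y.\tup{t[\vec y_1],\dots,t[\vec y_m]})=\tup{u,\dots,u}\quad\text{with }u=\cy(y.t[y,\dots,y]).
\end{gather*}
In the first, the $s_j$ are the components of $s$. The second is for abstractions $\vec z.s$ and $\vec x.t$. In the third, each $\vec y_i$ is a list of $m$ variables taken from $\vec y$. These are the axioms of iteration categories \cite{BE93,SP00}. The axioms $\AxBr$ say that in each branching type $+$ is associative, commutative and idempotent with unit $\nil$, and that $\cy(x.\,x+t)=t$ when $x$ is not free in $t$.

\begin{figure}[t]
\hrule\medskip
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\quad}r@{\ \to\ }l}
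\multicolumn{3}{l}{\textbf{Fold rules }\FOLDr}\\
\text{(1r)}&\fold_E(\vec y.y_i;\vec p\,)&p_i\\
\text{(2r)}&\fold_E(\vec y.\tup{};\vec p\,)&\tup{}\\
\text{(3r)}&\fold_E(\vec y.\tup{s,t};\vec p\,)&\tup{\fold_E(\vec y.s;\vec p\,),\fold_E(\vec y.t;\vec p\,)}\\
\text{(4r)}&\fold_E(\vec y.\cy(\vec x.t);\vec p\,)&\cy(\vec x'.\fold_E(\vec y\,\vec x.t;\vec p,\vec x'))\\
\text{(5r)}&\fold_E(\vec y.d(\vec a,\vec t\,);\vec p\,)&e_d[\vec a,\fold_E(\vec y.t_1;\vec p\,),\dots,\fold_E(\vec y.t_r;\vec p\,)]\\
\text{(7r)}&(\vec y.t)\at\tup{s_1,\dots,s_n}&t\{\vec y\mapsto\vec s\,\}\\[.4em]
\multicolumn{3}{l}{\textbf{Simplification rules }\SIMP}\\
\text{(10r)}&\cy(\vec x\,\vec y.\tup{t,s})&\tup{u,\ \cy(\vec y.(\vec x.s)\at u)},\quad u=\cy(\vec x.(\vec y.t)\at\cy(\vec y.s))\\
\text{(11r),(12r)}&\cy(x.x+t),\ \cy(x.t+x)&t\\
\text{(13r)}&\cy(\vec x.t)&t\\
\text{(14r)}&\cy(x.x)&\nil\\
\text{(15r),(16r)}&\nil+t,\ t+\nil&t\\[.4em]
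\multicolumn{3}{l}{\textbf{Auxiliary rules}}\\
\text{(3e)}&\fold_E(\vec y.s;\vec p\,)&\tup{\fold_E(\vec y.\pi_1\at s;\vec p\,),\dots,\fold_E(\vec y.\pi_n\at s;\vec p\,)}\\
\text{(6e)}&\fold_E(\vec y.t;\vec p\,)&\fold_E(t)\\
\text{(7e)}&(\vec y.t)\at s&t[s]
\end{array}
\]
{\small In (3r), $s,t\ne\tup{}$. In (4r), $\vec x'$ has one tuple of fresh variables for each $x_i$. In (5r), $\vec y$ is not free in $\vec a$. In (10r), $\vec x$ and $\vec y$ are nonempty and have the types of $t$ and $s$. In (11r)--(13r), the bound variables are not free in $t$. In (3e), $s$ has width $n\ge2$. In (6e), $\vec y$ is nonempty and not free in $t$. Rule (7e) does not apply to a projection of a non-tuple.}
\medskip\hrule
\caption{Rewrite rules}\label{fig:rules}
\end{figure}

The relation $\to$ applies a rule of Fig.~\ref{fig:rules} in any context. Steps by $\SIMP$, (7r) and (7e) are contained in $\sim$. Rule (3e) follows from (3r) and $\sim$. Rule (6e) is the case of an empty composition in axiom (6) of Hamana's theory $\FOLD$.

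\subsection{Values and normal forms}
A fold cannot proceed on a free variable, so results may contain suspended folds.

\begin{definition}
We define neutral terms and values simultaneously.
\begin{itemize}
\item A \emph{neutral} term is a variable, or a component of $\fold_E(n)$, where $n$ is neutral and $E$ is a closed algebra whose clauses are values.
\item A \emph{value} is a term each of whose components has the form $w\{\vec x\mapsto\vec n\}$, where $w$ is fold-free, the $n_i$ are neutral, and the substitution avoids capture.
\end{itemize}
The set $\TT$ consists of the terms that reduce to a value. Its \emph{equational theory} $=_\TT$ is the equivalence generated by the restrictions of $\to$ and $\sim$ to $\TT$.
\end{definition}

\begin{definition}\label{def:bad}
A normal form is \emph{bad} if it has a subterm $\fold_E(\vec y.t;\vec p\,)$ in which some free variable of $t$ is bound by an enclosing $\cy$ or is one of $\vec y$.
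\end{definition}

\begin{proposition}
A normal form that is not bad and has only closed algebras is a value.
\end{proposition}
\begin{proof}
By (6e), every fold in it has empty $\vec y$. By (7e), every composition is a projection of a non-tuple. We prove the claim by induction on subterms, together with two facts: (i) the body of a fold is neutral, and (ii) a non-tuple of width $\ne1$ is a fold. They imply that $\tup{}$ is the only subterm of width $0$.

For (i), the body has width $1$ by (2r) and (3e). It is not a cycle or a constructor term, by (4r) and (5r). So it is a variable or a component of a fold.

For (ii), the only other candidate is $\cy(\vec x.s)$. By (13r) and (10r), $s$ is not a tuple, so it is a fold. Its algebra is closed and its body does not contain $\vec x$. Then (13r) applies, a contradiction.

Thus each component is built by constructors and unary cycles from neutral terms, and the cycles bind no variable inside a fold. Hence the term is a value.
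\end{proof}

\section{Strong Normalisation by a Weight}\label{sec:sn}

Let $\rho$ assign positive integers to variables. We define the \emph{weight} $|t|_\rho\in\mathbb N$ by recursion on $t$, and usually omit $\rho$. Put
\[
\wf{\vec x.t}(z)=|t|_{\rho[\vec x\mapsto z]}+2z+1,\qquad\lambda_m=2^{m^2},
\]
where all of $\vec x$ receive the same number $z$. Writing $f^i$ for the $i$-th iterate of $f$, let
\begin{gather*}
|x|=\rho(x),\qquad|d(\vec t\,)|=1+\textstyle\sum_i|t_i|,\qquad|\tup{\vec t\,}|=\sum_i|t_i|,\qquad|\pi_j\at s|=|s|,\\
|(\vec y.t)\at s|=\wf{\vec y.t}(|s|)\ \text{ if this is not a projection},\qquad
|\cy(x_1\dots x_m.t)|=\wf{\vec x.t}^{\lambda_m}(1).
\end{gather*}
For a fold whose body has width $n$, let
\[
|\fold_E(\vec y.t;\vec p\,)|=W(N,P),\qquad N=1+n+|t|_{\rho[\vec y\mapsto1]},\qquad P=\textstyle\sum_i|p_i|,
\]
where, with $k\ge1$ the greatest length of a target type of $E$,
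\[
W(N,P)=F^{\gamma(N)}(N+P),\qquad\gamma(N)=2^{k^2N},\qquad F(z)=2z+1+\textstyle\sum_d\wf{e_d}(z).
\]

By induction, $|t|_\rho$ is monotone in $\rho$, is positive unless $t=\tup{}$, and satisfies
$|t\{x\mapsto s\}|_\rho=|t|_{\rho[x\mapsto|s|_\rho]}$.
Every component of $s$ weighs at most $|s|$. Every function $f$ iterated above is strictly increasing and satisfies $f(z)>2z$. In particular,
\begin{equation}\label{eq:W}
2\,W(N,P)<F(W(N,P))<W(N+1,P).
\end{equation}

\begin{theorem}\label{th:sn}
If $s\to t$, then $|s|_\rho>|t|_\rho$ for all $\rho$. Hence $\to$, and in particular $\FOLDr\cup\SIMP$, is strongly normalising.
\end{theorem}
\begin{proof}
Each defining clause is strictly monotone in the weights of the subterms where a step can occur. A composition that turns into a projection also loses weight. So it suffices to consider steps at the root. For rules about fold, $W(N,P)$ denotes the weight of the left-hand side.

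\smallskip\noindent\emph{Rules (1r), (2r), (6e).} The right-hand sides weigh at most $P$, $0$ and $W(N,0)$ respectively, and $P>0$ in (6e).

\smallskip\noindent\emph{Rules (3r), (3e).} The right-hand sides weigh at most $2W(N-1,P)$ and $nW(N-n+1,P)$. Apply \eqref{eq:W} and $n\le2^{n-1}$.

\smallskip\noindent\emph{Rule (5r).} Every term substituted in $e_d$ weighs at most $W(N-1,P)$. So the result weighs less than $F(W(N-1,P))$, and \eqref{eq:W} applies.

\smallskip\noindent\emph{Rule (4r).} Let $m=|\vec x|$ and $M=1+m+|t|_{\rho[\vec y,\vec x\mapsto1]}$. Each iteration in the weight of $\cy(\vec x.t)$ adds at least $1$, so $N\ge M+\lambda_m\ge M+m^2+1$. The right-hand side weighs at most $G^{\lambda_{km}}(1)$, where $G(z)=W(M,P+kmz)+2z+1$. For $z\ge M+P$ we have $M+P+kmz\le(km+1)z\le F^{km}(z)$. Since $km+1\le\gamma(M)$, it follows that
\[
G(z)\le F^{\gamma(M)+km+1}(z)\le F^{2\gamma(M)}(z).
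\]
Moreover $2\gamma(M)\lambda_{km}\le\gamma(M+m^2+1)\le\gamma(N)$. Therefore
\[
G^{\lambda_{km}}(1)\le G^{\lambda_{km}}(M+P)\le F^{\gamma(N)}(M+P)<W(N,P).
\]

\noindent\emph{Rules (7r), (7e).} For a projection, an entry of positive weight is discarded. Otherwise, if the argument has weight $z$, the result weighs at most $|t|_{\rho[\vec y\mapsto z]}<\wf{\vec y.t}(z)$.

\smallskip\noindent\emph{Rule (10r).} Let $m=|\vec x|$, $n=|\vec y|$ and $g=\wf{\vec x\,\vec y.\tup{t,s}}$, and write the right-hand side as $\tup{u,v}$. Under $\vec x\mapsto z$, the term $\cy(\vec y.s)$ weighs at most $g^{\lambda_n}(z)$. So the function iterated in $|u|$ is bounded by $g^{\lambda_n+2}$. The function iterated in $|v|$ is bounded by $g^2$ on arguments $z\ge|u|$. Thus $|u|\le g^{\lambda_m(\lambda_n+2)}(1)$ and $|v|\le g^{2\lambda_n}(|u|)$, and
\[
|u|+|v|<g^{\lambda_m\lambda_n+2\lambda_m+2\lambda_n+1}(1)\le g^{4\lambda_m\lambda_n}(1)\le g^{\lambda_{m+n}}(1),
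\]
because $m,n\ge1$. The last number is the weight of the left-hand side.

\smallskip\noindent\emph{Rules (11r)--(16r).} These are immediate from the definition.
\end{proof}

\section{Tree Semantics of Cyclic Datatypes}\label{sec:model}

\subsection{Trees}
We use finite and infinite well-sorted trees over the constructors and the following further symbols.
\begin{itemize}
\item Each sort has a leaf $\bot$, a leaf $\star$ (``unknown''), a leaf for each variable, and uncountably many leaves called \emph{names}.
\item For each type of algebra and each of its source types $c$, there are symbols $\Phi_j$, one for each entry of $B_c$. They stand for the components of a suspended fold.
\end{itemize}
A tree is \emph{neutral} if its root is a variable or some $\Phi_j$. Ordered by replacement of $\bot$-leaves, the trees of each sort form a cpo. Maps and relations on trees extend to tuples and valuations componentwise.

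The symbols $\bot$, $\nil$ and $+$ are \emph{silent}. The set $\obs(T)$ of \emph{observations} of $T$ consists of the subtrees with a non-silent root that are reached from the root of $T$ through silent nodes only. \emph{Bisimilarity} $\approx$ is the largest symmetric sort-preserving relation such that, if $T\approx U$ and $f(\vec T)\in\obs(T)$, then there is $f(\vec U)\in\obs(U)$ with $\vec T\approx\vec U$. It is an equivalence. If one of two bisimilar trees contains $\star$, then so does the other.

We write $T\below U$ if every node of $T$ that is not labelled $\star$ has the same label in $U$. This includes nodes labelled $\bot$. The relation $\below$ is a preorder and is closed under suprema of chains of related pairs. If $T\below U$ and $T$ contains no $\star$, then $T=U$.

\subsection{Interpretation}
Now let $\rho$ assign trees to variables. We define a tuple of trees $\den t\rho$. Variables, constructors and tuples have their evident meanings. Composition is function application, and $\cy$ is the least fixed point. For a fold, choose distinct names $\vec\nu$ that do not occur in $\rho$, and put
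\[
\den{\fold_E(\vec y.t;\vec p\,)}\rho=h(\den t\rho[\vec y\mapsto\vec\nu]).
\]
The map $h$ is defined on finite trees by the following recursion and extended by continuity:
\[
\begin{array}{r@{\ =\ }l@{\qquad}l}
h(\bot)&(\bot,\dots,\bot),\\
h(\nu_i)&\den{p_i}\rho,\\
h(d(\vec A,\vec T))&(\den{e_d}\rho)(\kappa\vec A,hT_1,\dots,hT_r),\\
h(T)&(\Phi_j(\kappa T,L))_j&\text{if $T$ is neutral,}\\
h(T)&(\star,\dots,\star)&\text{if $T$ is $\star$ or a name outside $\vec\nu$.}
\end{array}
\]
Here $\kappa$ replaces the names $\vec\nu$ by $\star$. The list $L$ records the algebra. It consists of the results of the functions $\den{e_d}\rho$, for non-silent $d$, on lists of distinct variable leaves that are fixed once for each type of algebra.

A simultaneous induction shows that $\den t$ is independent of the choice of names, commutes with permutations of names, introduces no new names, and preserves suprema of $\omega$-chains. Indeed, $\vec\nu$ does not occur in the output of $h$. Also, a chain of valuations contains only countably many names, so one choice of $\vec\nu$ serves the whole chain.

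The usual substitution lemma $\den{t\{x\mapsto s\}}\rho=\den t\rho[x\mapsto\den s\rho]$ follows. The \emph{tree} $\tr(t)$ of a term is its meaning when each variable denotes its own leaf.

\begin{lemma}\label{lem:val}
The trees of a value contain no $\star$, and they are unfoldings of finite graphs that can be computed from the value.
\end{lemma}
\begin{proof}
We use induction on values. A fold-free term is a finite system of recursion equations, and its tree is the unfolding of that system. The tree of $w\{\vec x\mapsto\vec n\}$ is $\tr(w)$ with $\tr(n_i)$ in place of each leaf $x_i$. The $j$-th component of $\fold_E(n)$ has the tree $\Phi_j(\tr(n),L)$. As $E$ is closed, $L$ lists the trees of its clauses, with their bound variables renamed to the fixed ones.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:rel}
Let $\sigma$ substitute trees for finitely many names.
\begin{enumerate}
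\item[(a)] If $\sigma\rho'\below\rho$, then $\sigma(\den t\rho')\below\den t\rho$.
\item[(b)] Each map $h$ preserves $\below$.
\item[(c)] If $\den{t'}\rho\below\den t\rho$ for all $\rho$, then the same holds for $C[t']$ and $C[t]$, for every context $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $T'$ and $T$ \emph{related} if $\sigma T'\below T$, and call functions related if they take related arguments to related results. We show that every term former preserves relatedness. The relation contains $(\bot,\bot)$ and is closed under function symbols and suprema. This settles all formers except fold.

For fold, choose $\vec\nu$ fresh for $\rho'$, $\rho$ and $\sigma$. Let $h'$ and $h$ be built from related clauses and related $\vec p$. We must show that $h'T'$ and $hT$ are related whenever $T'$ and $T$ are. Putting $\bot$ in both trees at the depth-$n$ positions of $T'$ gives a chain of related pairs with supremum $(T',T)$. So we may assume that $T'$ is finite and use induction on it.

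If $T'$ is $\star$ or a name outside $\vec\nu$, then $h'T'$ consists of $\star$'s and is related to everything. Otherwise $T$ has the same root as $T'$, and the same equation defines $h'T'$ and $hT$. The results are related by the induction hypothesis, since $\kappa$ commutes with $\sigma$ and preserves $\below$.

Now (a) follows by induction on $t$. For empty $\sigma$, the fold case gives (b), and induction on $C$ gives (c). The base case of the last induction uses (a) and transitivity.
\end{proof}

\begin{lemma}\label{lem:rules}
If $s\to t$ by one of the rules (1r)--(5r), (3e), (6e), then $\den t\rho\below\den s\rho$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rel}(c), we need only consider steps at the root. For all rules except (4r), the two sides are equal by the definition of $h$. In (5r) and (6e), the side conditions ensure that $\vec\nu$ does not occur in the meanings of $\vec a$ and of the body, respectively.

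Consider (4r), with the notation of Fig.~\ref{fig:rules}. Put $f(\vec T)=\den t\rho[\vec y\mapsto\vec\nu,\vec x\mapsto\vec T]$. The left-hand side denotes $\bigsqcup_nh(f^n\bot)$. The right-hand side denotes $\bigsqcup_ng^n\bot$, where $g(\vec Q)=h_{\vec Q}(f\vec\xi\,)$. Here $\vec\xi$ are further fresh names, and $h_{\vec Q}$ is the variant of $h$ for the names $\vec\nu,\vec\xi$ that sends $\xi_i$ to $Q_i$. It suffices to prove
\[
\vec Q\below h\vec T\quad\Longrightarrow\quad g(\vec Q)\below h(f\vec T),
\]
since this gives $g^n\bot\below h(f^n\bot)$ for all $n$.

Let $\sigma$ substitute $\vec T$ for $\vec\xi$. Then $h_{\vec Q}V\below h(\sigma V)$ for every tree $V$, by induction on finite $V$ and continuity. The case $V=\xi_i$ is the assumption. The constructor case uses that clauses preserve $\below$. In parameter arguments and neutral subtrees, $h_{\vec Q}$ replaces $\vec\xi$ by $\star$, which is below any tree. By Lemma~\ref{lem:rel}(a) and (b) we conclude
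\[
g(\vec Q)=h_{\vec Q}(f\vec\xi\,)\below h(\sigma(f\vec\xi\,))\below h(f\vec T).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ax}
If $s\sim t$, then $\tr(s)\approx\tr(t)$.
\end{lemma}
\begin{proof}
Least fixed points of continuous maps satisfy $\AxCy$ \cite{BE93}, so these axioms preserve meanings exactly.

We treat the axioms of $\AxBr$ all at once. Each is an equation $l=r$ whose sides are built by $\nil$, $+$ and $\cy$ and have the same free variables $z_1,\dots,z_k$. Temporarily add a silent $k$-ary constructor $\oplus$ to each branching type, with a componentwise clause in each algebra. One application of the axiom then relates $u^l$ and $u^r$ for some term $u$, where $u^q$ is $u$ with $\oplus$ expanded to $q$.

For $q\in\{l,r\}$, let $\varphi_q$ be the strict continuous map on trees that interprets $\oplus$ as $\den q$ and commutes with all other symbols. By induction on $u$,
\[
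\varphi_q(\den u\rho)=\den{u^q}(\varphi_q\rho).
\]
For $\cy$, this uses strictness and continuity. For fold, we check $\varphi_q\circ h=h'\circ\varphi_q$ by induction on finite trees, where $h'$ is the map on the right-hand side. Only the case of $\oplus$ is not immediate. It holds because $h'$ is strict and continuous and preserves $\nil$ and $+$, and therefore preserves $\den q$.

Finally, the tree of $q$ consists of silent nodes and the leaves $z_i$, all of which occur. Hence $\obs(\varphi_qV)=\varphi_q(\obs V)$ for every $V$. So the pairs $(\varphi_lV,\varphi_rV)$ and their converses form a bisimulation. Take $V=\tr(u)$.
\end{proof}

\begin{proposition}\label{prop:sound}
If $s=_\TT t$, then $\tr(s)\approx\tr(t)$.
\end{proposition}
\begin{proof}
Suppose that $s\to t$ and that $\tr(t)$ contains no $\star$. Then $\tr(s)=\tr(t)$ by Lemma~\ref{lem:rules}, or else $s\sim t$ and Lemma~\ref{lem:ax} applies. In both cases $\tr(s)\approx\tr(t)$, and $\tr(s)$ contains no $\star$. Working backwards from a value with Lemma~\ref{lem:val}, we see that no term of $\TT$ has $\star$ in its tree. Thus every rewrite step within $\TT$ preserves the tree up to $\approx$. So does every $\sim$-step.
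\end{proof}

\section{Decidability of the Equational Theory}\label{sec:dec}

We use the following classical result.

\begin{theorem}[Completeness of iteration theories \cite{BE93,Esi99}; typed form in \cite{SP00}]\label{th:BE}
Two fold-free terms with the same tree are provably equal from $\AxCy$.
\end{theorem}

The next lemma is also classical for unary constructors \cite{Mil84,BE93}. We include a proof for our signatures, which mix branching and non-branching types.

\begin{lemma}\label{lem:free}
If $u,v$ are fold-free terms of base type and $\tr(u)\approx\tr(v)$, then $u\sim v$.
\end{lemma}
\begin{proof}
Take an unknown $x_T$ for each of the finitely many subtrees $T$ of the two trees. For a subtree $U=f(U_1,\dots,U_n)$ with non-silent root, take a further variable $z_U$ and put $g_U=f(x_{U_1},\dots,x_{U_n})$.

Cutting $T$ at its observations $U$ and putting $z_U$ there leaves a regular tree. It is the tree of a term $q_T$ built from variables, $\nil$, $+$ and unary $\cy$. The system $x_T=q_T\{\vec z\mapsto\vec g\}$ is guarded, so its unique solution in trees is $x_T=T$. By Theorem~\ref{th:BE}, $u$ and $v$ are $\sim$-equal to components of the $\cy$-term for this system.

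Removing cycles from the inside out by $\AxBr$ and (13r) gives $q_T\sim\sum_{U\in\obs T}z_U$. Here the empty sum is $\cy(x.x)$, and a sum in a non-branching type has at most one summand. So we may replace the system by
\[
x_T=\textstyle\sum_{U\in\obs T}g_U.
\]
Let the \emph{shape} of $g_U$ consist of $f$ and the $\approx$-classes of the $U_i$. Bisimilar trees have the same set of shapes in their sums. Reorder and repeat summands so that they have the same \emph{list} of shapes. In the resulting system, unknowns indexed by bisimilar trees have equal approximants at every stage of the fixed point iteration. They therefore have equal trees, and Theorem~\ref{th:BE} gives $u\sim v$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $u,v$ are values and $\tr(u)\approx\tr(v)$, then $u\sim v$.
\end{lemma}
\begin{proof}
We use induction on the nesting depth of folds. Passing to components, write $u=w\{\vec x\mapsto\vec n\}$ and $v=w'\{\vec x\mapsto\vec n\}$, where $\vec x$ lists the free variables of $w$ and $w'$.

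Suppose that $\tr(n_i)\approx\tr(n_j)$. Then $n_i$ and $n_j$ are the same variable, or their trees have the same root $\Phi$ and bisimilar children. In the second case, their bodies and their clauses are $\sim$-equal by induction. In both cases $n_i\sim n_j$. By merging variables, we may thus assume that the $\tr(n_i)$ are pairwise non-bisimilar.

Let $\theta$ replace each leaf $x_i$ by $\tr(n_i)$. The roots of these trees are neither constructors nor $\bot$. Hence the pairs $(T,U)$ of subtrees of $\tr(w)$ and $\tr(w')$ with $\theta T\approx\theta U$ form a bisimulation. Lemma~\ref{lem:free} gives $w\sim w'$, and substitution gives $u\sim v$.
\end{proof}

\begin{theorem}\label{th:cr}
Let $s\to^*u$ and $t\to^*v$, where $u$ and $v$ are values. Then
\[
s=_\TT t\quad\Longleftrightarrow\quad\tr(u)\approx\tr(v)\quad\Longleftrightarrow\quad u\sim v.
\]
In particular, $\to$ is Church--Rosser modulo $\sim$ on $\TT$.
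\end{theorem}
\begin{proof}
Both reductions lie in $\TT$. So $s=_\TT t$ implies $\tr(u)\approx\tr(v)$ by Proposition~\ref{prop:sound}. This implies $u\sim v$ by Lemma~\ref{lem:complete}, which in turn implies $s=_\TT t$.
\end{proof}

\begin{corollary}
Membership in $\TT$ and the equational theory $=_\TT$ are decidable.
\end{corollary}
\begin{proof}
Rewriting is finitely branching and terminating, so we can list all reducts of a term and look for a value among them. Given two values, Lemma~\ref{lem:val} provides finite graphs for their trees. On these graphs, compute observations by reachability. Then compute $\approx$ by starting with all pairs of nodes of equal sort and repeatedly deleting pairs that violate its defining condition.
\end{proof}

This completes the proof of the Main Theorem. Every fold-free term is a value. So if $s$ and $t$ have fold-free $\FOLDr$-normal forms, we may take these as $u$ and $v$. For such terms the extra rules are not needed, and they prove no additional equations.

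\section{Examples on the Side Conditions}\label{sec:ex}

In \cite[\S6]{Ham17}, the Church--Rosser property is asserted for $\FOLDr$ alone. A term is admitted there if its algebras are closed and, in its $\FOLDr$-normal form, no fold body has a variable bound by an enclosing $\cy$. The following conversions pass only through admitted terms.

\begin{example}[Variables bound by a fold]
Take a type with constants $0,1$ and unary constructors $a,b$. Let $K$ and $H$ be folds from this type to itself that fix $0$ and $1$. Let $K$ have the clauses $e_a=e_b=x.x$, and let $H$ have $e_a=x.0$ and $e_b=x.1$. Put $Z_a=\cy(x.a(H(x)))$ and $Z_b=\cy(x.b(H(x)))$. Both $K(Z_a)$ and $K(Z_b)$ reduce to the normal form
\[
\cy(x'.\,K(x.H(x);x')),
\]
in which $x$ is bound by a fold and not by $\cy$. On the other hand,
\[
K(Z_a)\sim K(a(H(Z_a)))\to^*\cy(x.0)\sim0,
\]
and $K(Z_b)$ converts to $1$ in the same way. Thus $0=1$ is derivable, although $0$ and $1$ are non-bisimilar normal forms. Definition~\ref{def:bad} rejects the displayed normal form.

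In Hamana's theory $\FOLD$, such terms cause a collapse even without cycles. Its axiom (6) gives $K(H(s))=K(x.H(x);K(s))$, and $s=a(0)$ and $s=b(0)$ then yield $0=1$.
\end{example}

\begin{example}[Stuck terms]
Let $I$ be the identity fold on natural numbers. Let $M$ be a fold of a free variable that returns a pair of numbers. In each line below, the first and last terms are $\FOLDr$-normal:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l}
I(\pi_1\at\cy(xy.\tup{0,0}))\ \sim\ I(0)\ \to\ 0&\text{(10r)}\\
I((xy.0)\at M)\ \sim\ I(0)\ \to\ 0&\text{(7e)}\\
I(M)\ \sim\ I(\tup{\pi_1\at M,\pi_2\at M})\ \to\ \tup{I(\pi_1\at M),I(\pi_2\at M)}&\text{(3e)}\\
I(z)\ \sim\ I(\cy(x.z))\ \to\ \cy(x'.I(x.z;x'))&\text{(6e)}
\end{array}
\]
They are not related by $\sim$. To see this, interpret the fold symbols of different arities or types as different nonzero constants, which validates $\AxCy$. So each line refutes the printed theorem. The rule on the right removes that obstruction.
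\end{example}

\begin{remark}\label{rem:law}
Our convention on the clauses for $\nil$ and $+$ loses none of the target structures of \cite[\S4]{Ham17}. These are fold-free and satisfy $\AxBr$. By idempotence and Lemma~\ref{lem:ax}, the observations of the $j$-th component of $e_+[\vec x,\vec y\,]$ form a nonempty subset of $\{x_j,y_j\}$. By commutativity both variables occur. So this component has a branching type, and it is $\sim x_j+y_j$ by Lemma~\ref{lem:free}. Then $e_\nil\sim\cy(\vec x.e_+[\vec x,e_\nil])\sim\cy(\vec x.\tup{\vec x})\sim\tup{\nil,\dots,\nil}$.
\end{remark}

\section{Related Work}

\paragraph{Termination by interpretation.}
Monotone interpretations of typed terms go back to Gandy \cite{Gan80} and were extended to higher-order rewriting by van de Pol \cite{vdP96}. Interpreting recursion by an iterated function is also known. See Hofbauer \cite{Hof92} and, for folds on ordinary lists, Kop and Vale \cite{KV21}. What is specific to \S\ref{sec:sn} is the choice of iteration counts. It accommodates both the Beki\'c rule (10r), which splits cycles, and tuple-valued folds, which widen them.

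\paragraph{Fold on cyclic and infinite structures.}
The calculus, the decision method and the idea of excluding bad terms are Hamana's \cite{Ham16,Ham17}, following work on UnCAL \cite{HMA18}. Our map $h$ is a second-order substitution on infinite trees in the sense of Courcelle \cite{Cou83}. The names play the role of the placeholders of Fegaras and Sheard \cite{FS96}, and we choose them fresh in the manner of Gabbay and Pitts \cite{GP02}. Lemma~\ref{lem:rel} is a standard logical relations argument. Lemma~\ref{lem:free} follows Milner's method of comparing systems of equations \cite{Mil84}.

\section{Conclusion}
We have justified the decision method for cyclic data with fold by two interpretations:
\begin{enumerate}
\item[{[I]}] a weight, which decreases at every rewrite step (\S\ref{sec:sn});
\item[{[II]}] a tree, which is invariant on $\TT$ up to bisimilarity and determines values up to the axioms (\S\ref{sec:model}, \S\ref{sec:dec}).
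\end{enumerate}
Infinite trees occur only in the proof. The method itself needs only rewriting and a bisimulation test on finite graphs.

\end{document}
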